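\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}
\title{Existence of Regular Multiple-Edge Protographs for QC LDPC Codes With Girth at Least 14}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A protograph can be lifted to a quasi-cyclic (QC) low-density parity-check (LDPC) code with girth at least 14 only if it induces no shorter inevitable cycle. Park, Hong, No, and Shin determined the parameters of regular protographs with this property when the column-weight is 3 and the $J$ rows carry exactly $J-2$ double edges. In this paper, both restrictions are removed. Explicit necessary conditions are derived for every column-weight, row-weight, and positive number of double edges. For column-weight 3, they are shown to be sufficient for all $J$, with exactly one exception. For each larger column-weight, they are shown to be sufficient for all large $J$, with no restriction on the row-weight or on the number of double edges. It is also shown that the assumption of large $J$ cannot be dropped in general.
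\end{abstract}

\section{Introduction}

Quasi-cyclic (QC) low-density parity-check (LDPC) codes are obtained by lifting a small bipartite multigraph, called a protograph \cite{Thorpe}, with cyclic permutations. Multiple edges in the protograph are desirable because they can raise the upper bounds of Smarandache and Vontobel \cite{SV} on the minimum Hamming distance. However, they also create inevitable cycles, that is, cycles which occur for every lift size and every choice of shift values. It is therefore natural to ask how many multiple edges are compatible with a given girth.

The subgraphs which induce inevitable cycles of length up to 12 were listed in \cite{OS}. Single-edge protographs for girth larger than 12 were constructed in \cite{Kim}. Building on \cite{KW}, Park, Hong, No, and Shin \cite{Park} classified the responsible subgraphs for every length; see also \cite{FIS}, where the length of a shortest inevitable cycle is studied under the name of abelian girth.

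Park \emph{et al.} then considered regular $J\times L$ protographs with column-weight $d_v$, row-weight $d_c$, and $n_2$ double edges which avoid inevitable cycles of length less than 14. For $d_v=3$ they proved $n_2\le J-2$, and they determined all pairs $(J,d_c)$ for which $n_2=J-2$ is attained \cite[Theorems 3 and 4, Sec.~V-A]{Park}. In this case $d_c$ is always close to $J/2$. For $n_2<J-2$ and for $d_v\ge4$, they gave two necessary inequalities, a general procedure, and two examples, but no existence theorem. The later work known to us, such as \cite{AS,SM}, deals with the lift size and the shift values for a given protograph and leaves this existence problem open.

In this paper, the problem is solved completely for $d_v=3$, and for every fixed $d_v\ge4$ when $J$ is large. For instance, if $d_v=3$, $3\mid Jd_c$, and $J\ge 2d_c-1$, then the possible positive values of $n_2$ are exactly
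\[
1,2,\ldots,\left\lfloor \frac{Jd_c}{d_c+1}\right\rfloor .
\]
The constructions for $d_v=3$ are elementary. Those for $d_v\ge4$ rely on the decomposition theorem of Keevash \cite{Keevash} and of Glock, K\"uhn, Lo, and Osthus \cite{GKLO}, and we give no explicit threshold for $J$.

Section \ref{sec:pre} translates the problem into the language of block designs. Section \ref{sec:cond} derives the necessary conditions and states the main theorem. The constructions for $d_v=3$ and $d_v\ge4$ are given in Sections \ref{sec:three} and \ref{sec:four}, respectively, and Section \ref{sec:con} concludes the paper.

\section{Protographs Avoiding Inevitable Cycles of Length Less Than 14}\label{sec:pre}

\subsection{Forbidden Subgraphs}

A protograph is identified with its incidence matrix. By \cite[Theorem 1]{Park}, it avoids inevitable cycles of length less than 14 if and only if none of
\begin{equation}\label{eq:list}
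[3],\quad [2\ \ 2],\quad
\begin{bmatrix}2&1\\0&2\end{bmatrix},\quad
\begin{bmatrix}2&1\\1&1\end{bmatrix},\quad
\begin{bmatrix}2&1&1\\0&1&1\end{bmatrix},\quad
\begin{bmatrix}1&1&1\\1&1&1\end{bmatrix}
\end{equation}
and their transposes occurs in it as a subgraph. To shorten the formulas, we write
\[
k=d_v,\quad r=d_c,\quad n=n_2,\quad m=J-n,\quad p=k-2,\quad \delta=J-(k-1)(r-1).
\]
As in \cite{Park}, it is assumed that $k\ge3$ and $J<L$, that is, $r>k$. Only multiple-edge protographs are considered, so $n\ge1$.

\begin{definition}
A \emph{$(J,k,r,n)$-protograph} is a protograph with $J$ rows, column-weight $k$, row-weight $r$, and exactly $n$ double edges which avoids inevitable cycles of length less than 14.
\end{definition}

\subsection{Systems of Blocks}

Regard the rows as points and the columns as multisets of points, called blocks. The \emph{degree} of a point is its number of occurrences, counted with multiplicity. A \emph{pair} always consists of two distinct points.

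\begin{definition}
Let $D$ and $S$ be disjoint sets with $|D|=n$ and $|S|=m$. A \emph{system} is a family of blocks on $D\cup S$ with the following properties.
\begin{itemize}
\item[(S1)] Each $x\in D$ has one \emph{double block} $\{x,x\}\cup F_x$, where $F_x$ is a $p$-subset of $S$. All other blocks are $k$-subsets, called \emph{ordinary} blocks.
\item[(S2)] A pair which meets $D$ or lies in a double block lies in at most one block.
\item[(S3)] Every pair lies in at most two blocks, and any two blocks have at most two common points.
\end{itemize}
A system is \emph{regular} if all its degrees are $r$.
\end{definition}

\begin{lemma}\label{lem:system}
The $(J,k,r,n)$-protographs are exactly the incidence matrices of regular systems.
\end{lemma}
\begin{IEEEproof}
Let $D$ be the set of rows containing a 2. Excluding the first three matrices in (\ref{eq:list}) and their transposes is equivalent to (S1). Excluding the next two and their transposes means that no 4-cycle passes through an end of a double edge, which is (S2). Excluding the last one and its transpose is (S3).
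\end{IEEEproof}

For $y\in S$, let $t_y$ be the number of sets $F_x$ containing $y$. In a regular system,
\begin{equation}\label{eq:t}
t_y\le r,\qquad \sum_{y\in S}t_y=pn .
\end{equation}
The next lemma allows us to ignore connectivity.

\begin{lemma}
If a $(J,k,r,n)$-protograph exists, then a connected one exists.
\end{lemma}
\begin{IEEEproof}
Consider a component with $J'$ points. By (\ref{eq:t}), it has at most $J'r/(r+p)$ double blocks. Hence its number $b$ of ordinary blocks satisfies
\[
(k-1)b\ \ge\ \frac{k-1}{k}\cdot\frac{r(r-2)}{r+p}\,J'\ \ge\ \frac23\cdot\frac{r(r-2)}{2r-3}\,J'\ \ge\ J'.
\]
Thus $kb\ge J'+b$, and some incidence of a point $u$ with an ordinary block $B$ lies on a cycle. Take a point $u'$ in an ordinary block $B'$ of another component, and exchange $u$ and $u'$ between $B$ and $B'$. Each newly covered pair joins the two components and is covered once, so (S1)--(S3) still hold. The two components are merged, and the step can be repeated.
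\end{IEEEproof}

A \emph{$q$-packing} is a family of $q$-sets which covers no pair twice. Its \emph{leave} is the graph of uncovered pairs. Graphs are simple unless called multigraphs, and $\Delta(G)$ is the maximum degree of $G$. We use Vizing's theorem \cite{Vizing} that the edges of $G$ can be partitioned into $\Delta(G)+1$ matchings.

\section{Parameters of Regular Protographs}\label{sec:cond}

\begin{theorem}\label{thm:nec}
The parameters of a $(J,k,r,n)$-protograph satisfy
\begin{itemize}
\item[(C1)] $k\mid Jr$;
\item[(C2)] $\delta\ge0$;
\item[(C3)] $pn\le mr$;
\item[(C4)] $n(p^2-\delta)\le m(m+k-1-\delta)$.
\end{itemize}
For $k\ge4$, put
\[
U=m\left\lfloor\frac{m-1}{p-1}\right\rfloor-pn,\qquad
W=m\left\lfloor\frac{m+k-1}{p}\right\rfloor-pn .
\]
Then the following conditions also hold.
\begin{itemize}
\item[(C5)] $U\ge0$. If $p-1$ divides $m-1$, then $U=0$ or $U\ge p$.
\item[(C6)] If $\delta=0$, then $W\ge0$. If $\delta=0$ and $p$ divides $m+1$, then $W=0$ or $W\ge k/2$.
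\end{itemize}
\end{theorem}
\begin{IEEEproof}
Condition (C1) follows from $Jr=kL$, and (C3) from (\ref{eq:t}). By (S2), a point of $D$ shares a block with exactly $p+(k-1)(r-2)=J-1-\delta$ other points. This gives (C2).

It also shows that the ordinary blocks cover at least $n(m-p-\delta)$ pairs between $D$ and $S$. The points of $S$ occur $mr-pn$ times in these blocks, so
\begin{equation}\label{eq:DS}
n(m-p-\delta)\le(k-1)(mr-pn).
\end{equation}
Since $(k-1)r=n+m+k-1-\delta$, this inequality is equivalent to (C4).

Let $k\ge4$. The sets $F_x$ form a $p$-packing on $S$, in whose leave $y$ has degree $m-1-(p-1)t_y\ge0$. Hence $U$ is the sum of the nonnegative integers $U_y=\lfloor (m-1)/(p-1)\rfloor-t_y$. If $p-1$ divides $m-1$, the leave has degrees $(p-1)U_y$. It then has at most $U$ nonisolated vertices, and it has at least $p$ of them if $U>0$. This proves (C5).

Finally, let $\delta=0$, so that every pair meeting $D$ is covered. Form a multigraph on $S$ with one edge $yy'$ for each ordinary block containing $y$ and $y'$. Its multiplicities are at most two, and $y$ has degree
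\[
(k-1)(r-t_y)-(n-t_y)=m+k-1-pt_y .
\]
Hence $W$ is the sum of the nonnegative integers $W_y=\lfloor(m+k-1)/p\rfloor-t_y$. If $p$ divides $m+1$, the degrees are $pW_y$. There are then at most $W$ nonisolated vertices, and at least $1+p/2=k/2$ of them if $W>0$. This proves (C6).
\end{IEEEproof}

Condition (C3) and the weaker form $\binom m2\ge n\binom p2$ of (C5) appear in \cite[Sec.~V-B]{Park}. For $k=3$ and $m=2$, (C4) reduces to an inequality in the proof of \cite[Theorem 4]{Park}. The second part of (C6) is not redundant: it alone excludes $(J,k,r,n)=(24,4,9,17)$, for which $W=1$.

The main result is the following converse.

\begin{theorem}\label{thm:main}
Let $r>k\ge3$ and $n\ge1$.
\begin{enumerate}
\item A $(J,3,r,n)$-protograph exists if and only if (C1)--(C4) hold and $(J,r,n)\ne(6,4,4)$. Equivalently, it exists if and only if $3\mid Jr$, $J\ge2r-2$, and $n\le N(J,r)$, where
\[
N(J,r)=\begin{cases}
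\lfloor Jr/(r+1)\rfloor, & J\ge 2r-1,\\[1mm]
J-\left\lceil(\sqrt{4J+9}-3)/2\right\rceil, & J=2r-2\ge10,\\[1mm]
3,& (J,r)=(6,4).
\end{cases}
\]
\item For every $k\ge4$, there is $J_0(k)$ such that, for $J\ge J_0(k)$, a $(J,k,r,n)$-protograph exists if and only if (C1)--(C6) hold.
\end{enumerate}
\end{theorem}

Table \ref{tab} lists small values of $N(J,r)$. The parameters found in \cite[Theorem 4]{Park} are those with $n=N(J,r)=J-2$.

\begin{table}[!t]
\renewcommand{\arraystretch}{1.2}
\caption{Largest Number of Double Edges for $d_v=3$ and $J\le18$ (Bold Entries Are the Cases of \cite[Theorem 4]{Park})}
\label{tab}
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|}
\hline
$d_c\ \backslash\ J$&6&9&10&11&12&13&14&15&16&17&18\\ \hline\hline
4&3&\textbf{7}&--&--&9&--&--&12&--&--&14\\ \hline
5&--&\textbf{7}&--&--&\textbf{10}&--&--&12&--&--&15\\ \hline
6&--&--&\textbf{8}&\textbf{9}&\textbf{10}&\textbf{11}&\textbf{12}&12&13&14&15\\ \hline
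7&--&--&--&--&9&--&--&\textbf{13}&--&--&15\\ \hline
8&--&--&--&--&--&--&--&\textbf{13}&--&--&\textbf{16}\\ \hline
9&--&--&--&--&--&--&--&--&13&\textbf{15}&\textbf{16}\\ \hline
10&--&--&--&--&--&--&--&--&--&--&15\\ \hline
\end{tabular}
\end{table}

For $k\ge4$, many more than two rows must be free of double edges.

\begin{corollary}
Fix $k\ge4$ and let $J\to\infty$, with $r$ subject only to (C1) and (C2). Put $\kappa=\max\{p^2-p,\,p^2-\delta\}$. The least possible value of $J-n$ is
\[
(1+o(1))\max\left\{\frac{pJ}{r+p},\ \sqrt{\kappa J}\right\}.
\]
\end{corollary}
\begin{IEEEproof}
Condition (C3) says that $m\ge pJ/(r+p)$, while (C4) and (C5) give $\kappa(J-m)\le m^2+km$. This is the lower bound. Conversely, let $m$ exceed the maximum by a fixed factor slightly larger than one. Then (C3) holds and $U\to\infty$, and $W\to\infty$ when $\delta=0$. Condition (C4) holds by the size of $m$ if $\delta<p^2$, by the signs of its two sides if $p^2\le\delta\le m+k-1$, and by its form (\ref{eq:DS}) for larger $\delta$. Theorem \ref{thm:main} now applies.
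\end{IEEEproof}

One would like the second part of Theorem \ref{thm:main} to hold for all $J$. This is false, because for small $J$ the problem involves the existence of finite planes.

\begin{theorem}
If $8\mid k$, then $J=2p^2+p$, $r=3k/2$, and $n=p^2+p$ satisfy (C1)--(C6), but there is no $(J,k,r,n)$-protograph.
\end{theorem}
\begin{IEEEproof}
Here $J$ is even, $m=p^2$, $\delta=(p^2-5p-4)/2\ge1$, and $U=0$. Condition (C3) reduces to $r\ge p+1$ and (C4) to $-\delta\le p$. Thus all conditions hold. The sets $F_x$ would form an affine plane of order $p$. By the Bruck--Ryser theorem \cite{BR}, an order congruent to 1 or 2 modulo 4 must be a sum of two squares, which is impossible for $p\equiv6\pmod 8$.
\end{IEEEproof}

\section{Construction of Regular Protographs With $d_v=3$}\label{sec:three}

In this section, the first part of Theorem \ref{thm:main} is proved. Ordinary blocks are called triples, and $a_i$ is the number of triples with exactly $i$ points in $S$. Put
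\[
c=m(m-1)-a_2-3a_3 .
\]
Then $c>0$ if and only if some pair in $S$ lies in at most one block. A system is called \emph{good} if $c>0$ and its degrees sum to $nr$ on $D$ and to $mr$ on $S$. We first show that it is enough to find a good system with the largest value of $n$.

\subsection{Balancing the Degrees and Removing a Double Edge}

The next lemma extends the switching argument used by Andersen, Hilton, and Mendelsohn \cite{AHM} for partial Steiner triple systems.

\begin{lemma}\label{lem:bal}
Every system can be changed, without changing $D$, $S$, or $a_0,\ldots,a_3$, so that the degrees in $D$ differ by at most one and the degrees in $S$ differ by at most one. In particular, a good system can be made good and regular.
\end{lemma}
\begin{IEEEproof}
Let $u,u'$ lie both in $D$ or both in $S$, with $\deg u\ge\deg u'+2$. We transfer one unit of degree from $u$ to $u'$. This lowers the sum of the squared degrees, so repeating it proves the lemma.

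Ignore the triples containing both $u$ and $u'$, and all pairs of triples of the form $\{u,z,z'\}$, $\{u',z,z'\}$. For every other triple $\{u,z,z'\}$, draw a red edge $zz'$. For every double block whose two distinct points are $u$ and $z$, draw a red \emph{pendant} edge from $z$ to a new vertex. Draw blue edges for $u'$ in the same way. The resulting graph is simple, and it has at least two more red edges than blue edges.

At each vertex, pair off as many red edges as possible with blue edges. Following the pairs partitions the edges into alternating trails. At least two of them are open trails whose first and last edges are red. If $u,u'\in S$, choose either one. If $u,u'\in D$, there is exactly one pendant edge of each color, and it can only be the first or last edge of a trail. We can therefore choose one of the two trails which has no pendant edge.

Exchange $u$ and $u'$ in all blocks corresponding to the chosen trail. This transfers one unit of degree, preserves (S1) and the numbers $a_i$, and creates no repeated triple. Only the pairs $\{u,z\}$ and $\{u',z\}$ with $z$ an end of the trail change their multiplicities. Suppose that $z$ has red degree $R$ and blue degree $B$, and that $j\ge1$ ends of the trail are at $z$. Then $j\le R-B$, so the new degrees $R-j$ and $B+j$ are at most $R$. The ignored triples contribute equally to $\{u,z\}$ and $\{u',z\}$, and (S2) and (S3) put the same bound on these two pairs. Hence the result is a system.
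\end{IEEEproof}

By adding one point $y$ and all blocks $\{x,x,y\}$ to a 3-packing, we recover the result of \cite{AHM} that it can be replaced by a 3-packing of the same size whose degrees differ by at most one.

\begin{lemma}\label{lem:down}
If there is a good system with $n\ge2$ double blocks, then there is one with $n-1$ double blocks and the same $J$ and $r$.
\end{lemma}
\begin{IEEEproof}
By Lemma \ref{lem:bal}, assume that the system is regular. Choose a pair $\{y,y'\}\subseteq S$ lying in at most one block. Since $n\ge2$, there is $x\in D$ such that $\{x,y,y'\}$ is not a block. Replace the double block of $x$ by $\{x,y,y'\}$ and move $x$ from $D$ to $S$.

Each pair in the new triple is now covered at most twice, so we have a system. The remaining points of $D$ still have degree $r$, and the total degree is still $Jr$. The old triples cover at most $m-1$ pairs between $x$ and the old set $S$. Therefore $c$ increases by at least $2m-(m-1)-3=m-2\ge0$.
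\end{IEEEproof}

\subsection{Protographs With the Largest Number of Double Edges}

We use the classical description of maximum 3-packings \cite{Sch,CR}.

\begin{lemma}[\cite{Sch,CR}]\label{lem:max}
For $v\ge7$, there is a 3-packing on $v$ points whose leave has no edges if $v\equiv1,3$, is a 4-cycle if $v\equiv5$, is a perfect matching if $v\equiv0,2$, and is a star $K_{1,3}$ together with a perfect matching of the other points if $v\equiv4\pmod6$.
\end{lemma}

Assume that $3\mid Jr$ and $\delta=J-2r+2\ge0$. There are three cases.

\medskip
\textit{1) $J\ge2r-1$:}

Condition (C3) is equivalent to $n\le N(J,r)$. Take $n=N(J,r)$, so that $m=\lceil J/(r+1)\rceil$, and define
\[
e=mr-n,\qquad b=\frac{n(r-2)-2e}{3}=\frac{Jr}{3}-n-e .
\]
Then $0\le e\le r$, and the assumptions force $J\ge9$ and $m\ge2$. If $m\ge3$, then $n=mr-e\ge2r$. If $m=2$, then $n=2r-4+\delta$ and $e=4-\delta\le3$. In both cases, $n\ge7$, $n\ge2e$, and $b$ is a nonnegative integer.

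We claim that there is a 3-packing on $D$ with $b$ triples whose leave contains $e$ disjoint edges.

Suppose first that $n\ge2r-2$. Take the packing of Lemma \ref{lem:max} on $n+1$ points, and delete a point of least degree in the leave together with its triples. This uncovers $\lfloor n/2\rfloor\ge e$ disjoint pairs. The remaining triples cover at least $n(n-3)/2$ pairs if $n$ is odd, and at least $n(n-2)/2-4\ge n(n-3)/2$ pairs if $n$ is even. If $n\ge2r-1$, then $3b\le n(n-3)/2$. If $n=2r-2$, then $e=2$ and $3b=n(n-2)/2-4$. Thus at least $b$ triples remain, and the surplus is discarded.

Otherwise, $n=2r-3$, $e=3$, and $3b=\binom n2-6$. Hence $n\equiv1,3\pmod6$, and there is a Steiner triple system on $D$. We modify it as in \cite[Sec.~V-A]{Park}. Take three points $x_1,x_2,x_3$ which do not form a triple, and replace the triples $\{x_1,x_2,z_1\}$, $\{x_2,x_3,z_2\}$, $\{x_3,x_1,z_3\}$ by $\{x_1,x_2,x_3\}$. There are now $b$ triples, and the disjoint pairs $\{x_i,z_i\}$ are uncovered. This proves the claim.

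Now fix distinct $y_1,y_2\in S$ and take the following blocks:
\begin{enumerate}
\item[1.] the $b$ triples of the packing;
\item[2.] the $e$ disjoint pairs, each extended by $y_1$;
\item[3.] the double blocks $\{x,x,y_2\}$ for all $x\in D$.
\end{enumerate}
The degree sums are $3b+2e+2n=nr$ and $e+n=mr$, and $c=m(m-1)>0$. The system is therefore good.

\medskip
\textit{2) $J=2r-2\ge10$:}

Condition (C4) is equivalent to $J\le m(m+3)$, that is, to $n\le N(J,r)$. Take the least such $m$. Since $J$ is even and $J>(m-1)(m+2)$, we have $J\ge m(m+1)$. Thus $n\ge m^2$, and the integer $j=(m(m+3)-J)/2$ satisfies $0\le j\le m$. Either $m\ge3$, or $(m,n,j)=(2,8,0)$. Note that $n\equiv m\pmod2$. Define
\[
j=a_2+3a_3\ \ (0\le a_2\le2),\qquad a_1=\frac{n(m-1)}2-a_2,\qquad 3a_0=\binom n2-a_1 .
\]
Direct substitution gives
\begin{equation}\label{eq:sums}
2n+3a_0+2a_1+a_2=nr,\qquad n+a_1+2a_2+3a_3=mr .
\end{equation}
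Adding these equations shows that $a_0$ is an integer, and $a_0\ge0$ because $m\le n$.

If $m\ge3$, then $a_1\ge n-2\ge n/2+1\ge4$. If $m=2$, then $n=8$ and $a_1=4$. In both cases, Lemma \ref{lem:max} gives a 3-packing on $D$ with at least $a_0$ triples. Keep $a_0$ of them and balance the degrees by Lemma \ref{lem:bal}.

The leave $G$ has $a_1$ edges. Its degrees have the parity of $m-1$, differ by at most two, and sum to $n(m-1)-2a_2$. Consequently, $a_2$ points have degree $m-3$ and all others have degree $m-1$. By Vizing's theorem, $G$ has a proper edge coloring whose colors are the points of $S$. As is usual in embedding partial triple systems \cite{CR}, we turn colored edges into triples. Add the following blocks to the packing.
\begin{enumerate}
\item[1.] For each edge $xx'$ of color $y$, add $\{x,x',y\}$.
\item[2.] For each $x$ of degree $m-3$, add $\{x,y,y'\}$, where $y,y'$ are two of the three colors missing at $x$. If there are two such points $x$, use different pairs $\{y,y'\}$.
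\item[3.] For each $x\in D$, add $\{x,x,y\}$, where $y$ is the one color not yet used at $x$.
\item[4.] Add $a_3\le m/3$ disjoint triples in $S$.
\end{enumerate}
Every pair meeting $D$ is covered once, and every pair in $S$ at most twice. Since $c=m(m-1)-j>0$, the system is good by (\ref{eq:sums}).

\medskip
\textit{3) $J=6$ and $r=4$:}

This is the only remaining case, and (C4) gives $n\le4$. If $n=4$, then $m=2$, and (S2) prevents a triple from containing both points of $S$. Hence $a_1=mr-n=4$. These triples and the double blocks would cover $8+4$ pairs between $D$ and $S$, but there are only 8 such pairs.

For $n=3$ and $n=2$, regular systems are given by
\[
\{xx1,\ yy2,\ zz3,\ xyz,\ x23,\ y13,\ z12,\ 123\}
\]
and
\[
\{xx2,\ yy3,\ xy1,\ x34,\ y24,\ 123,\ 124,\ 134\},
\]
where letters denote the points of $D$. The second system is good, since the pair $23$ is covered only once.

\medskip
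Lemmas \ref{lem:down} and \ref{lem:bal} now give regular systems for all $1\le n\le N(J,r)$ in each case. Together with Lemma \ref{lem:system} and Theorem \ref{thm:nec}, this proves the first part of Theorem \ref{thm:main}.

\begin{example}
The first system in Case 3) has the incidence matrix
\[
\begin{bmatrix}
2&0&0&1&1&0&0&0\\
0&2&0&1&0&1&0&0\\
0&0&2&1&0&0&1&0\\
1&0&0&0&0&1&1&1\\
0&1&0&0&1&0&1&1\\
0&0&1&0&1&1&0&1
\end{bmatrix}.
\]
By (C2), no regular multiple-edge protograph with $d_v=3$ and $d_c\geq4$ which avoids inevitable cycles of length less than 14 is smaller. The smallest one in \cite{Park} has size $9\times12$.
\end{example}

\section{Construction of Regular Protographs With $d_v\ge4$}\label{sec:four}

In this section, the second part of Theorem \ref{thm:main} is proved. Both the sets $F_x$ and the ordinary blocks will be obtained from packings with prescribed degrees.

\subsection{Packings With Prescribed Degrees}

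For $0<\gamma\le1$, a graph on $v$ vertices is \emph{$(\xi,h,\gamma)$-typical} if, for $1\le i\le h$, the number of common neighbors of any $i$ vertices differs from $\gamma^iv$ by at most $\xi v$.

\begin{theorem}[\cite{Keevash}, {\cite[Theorem 1.1]{GKLO}}]\label{thm:dec}
For every $q\ge2$ there is $h\ge2$, and for every $\alpha>0$ there is $\xi>0$, such that the following holds for all large $v$. Let $G$ be a $(\xi,h,\gamma)$-typical graph on $v$ vertices with $\alpha\le\gamma\le1$. If its degrees are divisible by $q-1$ and its number of edges by $\binom q2$, then $G$ decomposes into copies of $K_q$.
\end{theorem}

The theorem is trivial for $q=2$, and it is stated in \cite{GKLO} for one value of $\gamma$ at a time. The above form follows by compactness of $[\alpha,1]$, since replacing $\gamma$ by $\gamma'$ adds at most $h|\gamma-\gamma'|$ to $\xi$. Taking $\gamma=1$ gives $\beta(q)>0$ such that minimum degree at least $(1-\beta(q))v$ may replace typicality. The divisibility conditions hold whenever the degrees are $(q-1)d(u)$ for an integer function $d$ with $q\mid\sum_u d(u)$.

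The next two lemmas, which use standard switching arguments, treat small and intermediate degrees.

\begin{lemma}\label{lem:sparse}
Let $q\ge2$, let $\Phi$ be a graph, and let $d$ be an integer function on its vertices with $0\le d\le d_0$ and $q\mid\sum d$. Let $M\ge\Delta(\Phi)+(q-1)d_0+1$. If $\sum d>2q^3Md_0$, there is a $q$-packing with degrees $d$ which covers no edge of $\Phi$.
\end{lemma}
\begin{IEEEproof}
Take a largest $q$-packing with degrees at most $d$ which covers no edge of $\Phi$. Suppose that the total deficiency is positive. It is then at least $q$. Call two points \emph{close} if they are equal, adjacent in $\Phi$, or in a common block. Each point is close to at most $M$ points.

There are at most $(q-1)M$ deficient points, since otherwise $q$ of them could be chosen greedily to form a new block. Hence the packing has at least $(\sum d-(q-1)Md_0)/q>q^2Md_0$ blocks.

Choose deficient points $u_1,\ldots,u_q$, each repeated at most as often as its deficiency. Successively choose blocks $B_1,\ldots,B_q$ so that no point of $B_i$ is close to any $u_j$ or to a point of an earlier block. At most $q^2Md_0$ blocks are excluded at each step. Pick $z_i\in B_i$, replace $z_i$ by $u_i$ in $B_i$, and add the block $\{z_1,\ldots,z_q\}$. The result is a larger packing of the required kind, which is a contradiction.
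\end{IEEEproof}

Taking $q=2$ and $\Phi$ without edges gives the following fact.
\begin{itemize}
\item[($*$)] An integer function $f$ on $v$ points with even sum is the degree function of a graph if $s\le f\le as$ for some positive integers $a,s$ with $s<v/(32a^2)$.
\end{itemize}

\begin{lemma}\label{lem:typ}
For $h\ge2$ and $\alpha,\xi>0$, there is $\eta>0$ such that the following holds for all large $v$. Let $G$ be an $(\eta,h,\gamma)$-typical graph on $v$ vertices, let $\alpha\le\pi\le\gamma-\alpha$, and let $f$ be an integer function with even sum and $|f(u)-\pi v|\le\eta v$ for all $u$. Then $G$ has a spanning subgraph $H$ with degrees $f$ such that $H$ is $(\xi,h,\pi)$-typical and $G-H$ is $(\xi,h,\gamma-\pi)$-typical.

In particular, if $h$ and $\xi$ are given by Theorem \ref{thm:dec} and $f=(q-1)d$ with $q\mid\sum d$, then $G$ contains a $q$-packing with degrees $d$.
\end{lemma}
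\begin{IEEEproof}
Let $\eta$ be small. Color each edge of $G$ independently, red with probability $\pi/\gamma$ and blue otherwise. By Hoeffding's inequality and the union bound, there is a coloring with two properties. First, the red and blue graphs are $(2\eta,h,\pi)$-typical and $(2\eta,h,\gamma-\pi)$-typical, respectively. Second, for any distinct $u,u'$, at least $\alpha^2v/2$ vertices are joined to $u$ in red and to $u'$ in blue.

The red degrees differ from $f$ by at most $3\eta v$, and the total error is even. Split the errors into units and pair them arbitrarily. We correct the pairs $(u,u')$ one at a time.
\begin{itemize}
\item If $u$ needs one more red edge and $u'$ one fewer, swap the colors on a blue--red path $uzu'$.
\item If both need one more, choose $z\ne u'$ with $uz$ blue, and then $z'\ne u$ with $zz'$ red and $z'u'$ blue. Swap the colors of these three edges. Here $u=u'$ is allowed.
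\item If both need one fewer, do the same with the colors exchanged.
\end{itemize}
These operations preserve the red degrees of the inner vertices $z,z'$.

Choose the inner vertices among those used fewer than $\sqrt\eta\,v$ times in this role. There are at most $3\eta v^2$ choices in total, so at most $3\sqrt\eta\,v$ vertices become unavailable. At most $3\eta v+2\sqrt\eta\,v+2\le6\sqrt\eta\,v$ edges change color at each vertex. Thus every choice has at least $\alpha^2v/2-15\sqrt\eta\,v-1>0$ candidates. At the end, both color classes are typical with error at most $2\eta+6h\sqrt\eta\le\xi$. Let $H$ be the red graph.
\end{IEEEproof}

The next lemma is a degree-balanced form of the asymptotic solution of the packing problem \cite{CY,CCLW}.

\begin{lemma}\label{lem:pack}
Fix $p\ge2$, let $m$ be large, and let $n\ge1$ satisfy (C5). Put $T=\lceil pn/m\rceil$, and choose $t_y\in\{T-1,T\}$ for $y\in S$ with $\sum t_y=pn$. Then there is a $p$-packing on $S$ with degrees $t_y$.
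\end{lemma}
\begin{IEEEproof}
Fix $\theta>0$ small in terms of $p$. If $T=1$, take disjoint blocks. If $2\le T\le\theta m$, apply Lemma \ref{lem:sparse} with $d_0=T$ and $M=pT$, noting that $\sum t_y\ge mT/2$.

Otherwise, put $g_0=m-1-(p-1)T$, which is nonnegative by (C5). If $g_0>\theta m$, apply Lemma \ref{lem:typ} to $K_m$ with $\gamma=1$ and $\pi=(p-1)T/m\in[\theta,1-\theta]$.

Finally, let $g_0\le\theta m$. The numbers $g(y)=m-1-(p-1)t_y$ lie in $\{g_0,g_0+p-1\}$ and have the even sum $m(m-1)-p(p-1)n$. If $g_0\ge1$, they are the degrees of a graph by ($*$). If $g_0=0$, exactly $U$ of them equal $p-1$ and the rest are zero. Since $U=0$ or $U\ge p$, and $U(p-1)$ is even, a graph with these degrees again exists. Its complement has degrees $(p-1)t_y\ge(1-2\theta)m$, so it decomposes into copies of $K_p$ by Theorem \ref{thm:dec}.
\end{IEEEproof}

\subsection{Double Blocks and Row-Weights Away From the Maximum}

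Fix $k\ge4$, assume (C1)--(C6), and let $J$ be large. Implied constants depend only on $k$. Put
\[
\varepsilon=\min\{k^{-8},\beta(k)/3\},\qquad C=100k^4 .
\]
By (C5), $n\le\binom m2$, and hence $m\ge\sqrt J$. Choose $T$ and $t_y$ as in Lemma \ref{lem:pack}, and let the sets $F_x$ be the blocks of the resulting packing. In Case 6) below, they will be chosen again with the same degrees. By (C3) and (C5),
\[
T\le r,\qquad T<m,\qquad T\le k\sqrt J .
\]

Let $\Phi$ be the graph of pairs covered by the double blocks. Its degrees are $p$ on $D$ and $pt_y$ on $S$, so $\Delta(\Phi)\le pT=O(\sqrt J)$. The ordinary blocks must have the degrees
\[
d(x)=r-2\quad(x\in D),\qquad d(y)=r-t_y\quad(y\in S).
\]
Their sum $Jr-kn$ is divisible by $k$. A $k$-packing with these degrees which covers no edge of $\Phi$ completes the system. Such a packing exists in the first two cases.

\medskip
\textit{1) $r\le\varepsilon J$:}

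Apply Lemma \ref{lem:sparse} with $q=k$, $d_0=r$, and $M=2kr$. Its hypothesis holds because
\[
\sum d\ \ge\ J(r-k)\ \ge\ \frac{Jr}{k+1}\ >\ 4k^4r^2 .
\]

\textit{2) $r>\varepsilon J$ and $\delta>\varepsilon J$:}

Put $\pi=(k-1)(r-1)/J\in[\varepsilon,1-\varepsilon]$. Then $(k-1)d(u)=\pi J+O(\sqrt J)$ for all $u$. Apply Lemma \ref{lem:typ} to $K_J-\Phi$ with $\gamma=1$.

\subsection{Row-Weights Near the Maximum}

Assume from now on that $\delta\le\varepsilon J$. Define $\ell(u)=J-1-\deg_\Phi u-(k-1)d(u)$. The sum of $\ell$ is even, and
\[
\ell(x)=\delta\quad(x\in D),\qquad \ell(y)=\delta-k+t_y\quad(y\in S).
\]
We will prescribe a graph $\Lambda$ of uncovered pairs and a graph $E$ of pairs covered twice.

\begin{lemma}\label{lem:finish}
Suppose that $\Phi$, $\Lambda$, and $E$ are edge-disjoint, that $E$ lies in $S$ with $\Delta(E)\le2k$, and that $\deg_\Lambda u-\deg_Eu=\ell(u)$ for all $u$. Then the double blocks extend to a regular system.
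\end{lemma}
\begin{IEEEproof}
The graph $G=K_J-\Phi-\Lambda-E$ has minimum degree at least $(1-2\varepsilon)J$. For each edge $yy'$ of $E$, choose two blocks $\{y,y',z_1,\ldots,z_p\}$ in turn, so that all their pairs other than $yy'$ are previously unused edges of $G$. Select the $z_i$ one at a time among the points which have been selected fewer than $\sqrt J$ times.

There are $O(J)$ selections in total. Thus $O(\sqrt J)$ points become unavailable, and $O(\sqrt J)$ edges are used at each point. Every selection has at least $(1-2k\varepsilon)J-O(\sqrt J)>0$ candidates, so the procedure succeeds.

The multigraph consisting of $G$ and two copies of $E$ has degrees $(k-1)d(u)$, and we have removed copies of $K_k$ from it. The remainder is a simple graph which satisfies the divisibility conditions and has minimum degree at least $(1-3\varepsilon)J$. Decompose it by Theorem \ref{thm:dec}.

The ordinary blocks now have degrees $d$ and cover no edge of $\Phi$. Only the pairs in $E$ are covered twice, and no block contains two such pairs. Hence (S2) and (S3) hold.
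\end{IEEEproof}

It remains to find $\Lambda$ and $E$.

\medskip
\textit{3) $\delta\ge C$:}

Let $E$ have no edges. Obtain $\Lambda$ from Lemma \ref{lem:sparse} with $q=2$, degrees $\ell\ge\delta/2$, $d_0=\delta+T$, and $M=\delta+kT$. This is possible because
\[
16Md_0\ \le\ 32\delta^2+32k^4J\ \le\ (32\varepsilon+0.32)\,\delta J\ <\ \delta J/2\ \le\ \sum\ell .
\]

\textit{4) $\delta<C$ and $m^2\ge CJ$:}

Here $T\le\sqrt J/(10k)$. We apply Lemma \ref{lem:sparse} twice with $q=2$. Each time we can take $d_0\le M\le(k-1)T+O(1)\le\sqrt J/10$.

The first application gives a $2k$-regular graph $E$ on $S$ which is edge-disjoint from $\Phi$, because $m>16M$. The second gives a graph $\Lambda$ with degrees $\ell+\deg_E$ which is edge-disjoint from $\Phi\cup E$. Indeed, these degrees are nonnegative, and their sum is even and at least $km+pn\ge J>16Md_0$.

\medskip
In the last two cases, $m^2<CJ$. Then
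\begin{equation}\label{eq:small}
n\ge J/2>m^2/(2C),\qquad T>m/C .
\end{equation}
Let $\Gamma$ be the leave of the packing $\{F_x\}$ on $S$. Its degrees are $g(y)=m-1-(p-1)t_y$.

\medskip
\textit{5) $1\le\delta<C$ and $m^2<CJ$:}

Let $E$ have no edges. By (\ref{eq:small}), $0<\ell(y)\le2m$ on $S$. We construct $\Lambda$ in three parts.

\emph{Edges in $S$.} We find $\Lambda_S\subseteq\Gamma$ such that the numbers $\lambda(y)=\ell(y)-\deg_{\Lambda_S}y$ are nonnegative and have sum at most $n\delta$. If $g\le\ell$ on $S$, take $\Lambda_S=\Gamma$. By (C4),
\[
\sum\lambda=p^2n-m(m+k-1-\delta)\le n\delta .
\]
Otherwise, $g_1=\Delta(\Gamma)$ exceeds $\ell_0=\min_S\ell$. Partition $\Gamma$ into $g_1+1$ matchings, and let $\Lambda_S$ be the union of the $\ell_0$ largest ones. Then $\lambda\ge0$, and the degree sum of $\Lambda_S$ is at least
\[
\frac{\ell_0}{g_1+1}\,m(g_1+1-p)\ \ge\ m(\ell_0-p).
\]
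Since $\ell\le\ell_0+1$ on $S$, we obtain $\sum\lambda\le(p+1)m\le n\le n\delta$.

\emph{Edges between $S$ and $D$.} Join each $y\in S$ to $\lambda(y)$ points $x\in D$ with $y\notin F_x$. This is possible since $\lambda(y)+t_y\le3m\le n$. Among all such bipartite graphs $R$, take one minimizing $\sum_{x\in D}(\deg_Rx)^2$. We claim that its degrees on $D$ differ by at most one.

Suppose that $\deg_Rx\ge\deg_Rx'+2$, where $x'$ has minimum degree in $D$, so that $\deg_Rx'\le\delta$. Let $y$ be a neighbor of $x$. All but $O(m)$ points $x''\in D\setminus\{x,x'\}$ satisfy
\[
y\notin N_R(x'')\cup F_{x''},\qquad N_R(x'')\cap\bigl(N_R(x')\cup F_{x'}\bigr)=\emptyset ,
\]
where $N_R$ denotes the neighborhood in $R$. By (\ref{eq:small}), such a point exists. Replace the edge $xy$ by $x''y$. If $x''$ already had an edge $x''y''$, also replace that edge by $x'y''$. In either case the sum of squares decreases, which proves the claim. In particular, $\deg_Rx\le\delta$ for all $x\in D$.

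\emph{Edges in $D$.} The numbers $\delta-\deg_Rx$ lie in $[0,C]$, differ by at most one, and have even sum. They are the degrees of a graph on $D$: use a matching if their minimum is zero, and ($*$) otherwise. Let $\Lambda$ be the union of this graph, $R$, and $\Lambda_S$.

\medskip
\textit{6) $\delta=0$ and $m^2<CJ$:}

Here $\Lambda$ and $E$ must both lie in $S$. Put
\[
s(y)=g(y)-\ell(y)=m+k-1-pt_y,\qquad s_0=m+k-1-pT .
\]
The sum of $s$ is even, $s(y)\in\{s_0,s_0+p\}$, and $s_0\ge0$ by (C6). We first choose a multigraph $Q$ on $S$ with degrees $s$ and multiplicities at most two. We then choose the sets $F_x$ again, so that they cover no edge of $Q$.

Put
\[
\pi=(p-1)T/m,\qquad \gamma=\min\{1,pT/m\},\qquad \alpha=1/(2C).
\]
By (\ref{eq:small}) and $pT\le m+k-1$, we have $\alpha\le\pi\le\gamma-\alpha$. Let $h$ and $\eta$ be given by the last statement of Lemma \ref{lem:typ} for $q=p$ and this $\alpha$. Fix $\theta>0$ small in terms of $p$, $h$, and $\eta$. We construct $Q$ so that the graph of its nonadjacent pairs is $(\eta,h,\gamma)$-typical.

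If $s_0>\theta m$, then $\theta/2\le1-\gamma\le1-\alpha$ and $s(y)=(1-\gamma)m+O(1)$. The first statement of Lemma \ref{lem:typ}, applied to $K_m$ with density $1-\gamma$ for the subgraph and with error $\eta$ in the conclusion, gives a suitable simple graph $Q$.

If $s_0\le\theta m$, then $\gamma\ge1-\theta$ and $s\le2\theta m$, so every $Q$ with degrees $s$ has the required property. For $s_0\ge1$, a simple graph $Q$ exists by ($*$). For $s_0=0$, the number $p$ divides $m+1$, exactly $W$ points have $s(y)=p$, and the others have $s(y)=0$. Moreover, $pW$ is even. By (C6), one of the following applies.
\begin{itemize}
\item If $W=0$, let $Q$ have no edges.
\item If $W>p$, take a $p$-regular graph on these $W$ points.
\item If $k/2\le W\le p$, take $K_W$ on these points and double the edges of a $(p-W+1)$-regular spanning subgraph. This subgraph exists because $p-W+1\le W-1$ and $W(p-W+1)$ is even.
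\end{itemize}

Lemma \ref{lem:typ} now gives a $p$-packing $\{F_x\}$ with degrees $t_y$ which covers no edge of $Q$. Define $\Phi$ and $\Gamma$ from this packing. Let $E$ consist of the pairs which are double edges of $Q$, and let $\Lambda$ consist of the edges of $\Gamma$ which are not in $Q$. Then $\Delta(E)\le p$. On $S$ we have $\deg_\Lambda-\deg_E=g-s=\ell$, and on $D$ both sides are zero.

\medskip
Lemma \ref{lem:finish} applies in each of Cases 3)--6). Together with Lemma \ref{lem:system} and Theorem \ref{thm:nec}, this proves the second part of Theorem \ref{thm:main}.

\section{Conclusions}\label{sec:con}

The parameters of regular multiple-edge protographs avoiding inevitable cycles of length less than 14 have been determined for column-weight three and all sizes, and for every larger fixed column-weight and all sufficiently large sizes. In both cases, the row-weight and the positive number of double edges are arbitrary, and the protograph can be chosen to be connected. For $d_v\ge4$, small sizes remain open, and the stated conditions do not always suffice for them. An explicit value of $J_0(4)$ would be a useful next step. The lift sizes and the decoding performance of the resulting codes have not been studied here.

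\begin{thebibliography}{99}
\bibitem{Thorpe} J. Thorpe, ``Low-density parity-check (LDPC) codes constructed from protographs,'' IPN Progress Report 42-154, 2003.
\bibitem{SV} R. Smarandache and P. O. Vontobel, ``Quasi-cyclic LDPC codes: Influence of proto- and Tanner-graph structure on minimum Hamming distance upper bounds,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 2, pp. 585--607, 2012.
\bibitem{OS} M. E. O'Sullivan, ``Algebraic construction of sparse matrices with large girth,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 2, pp. 718--727, 2006.
\bibitem{Kim} S. Kim, J.-S. No, H. Chung, and D.-J. Shin, ``Quasi-cyclic low-density parity-check codes with girth larger than 12,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 8, pp. 2885--2891, 2007.
\bibitem{KW} C. A. Kelley and J. L. Walker, ``LDPC codes from voltage graphs,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008.
\bibitem{Park} H. Park, S. Hong, J.-S. No, and D.-J. Shin, ``Design of multiple-edge protographs for QC LDPC codes avoiding short inevitable cycles,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 7, pp. 4598--4614, 2013. Numbering refers to arXiv:1210.3906.
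\bibitem{FIS} J. Friedman, A. Izsak, and L. Silberman, ``Abelian girth and girth,'' arXiv:1511.03678.
\bibitem{AS} F. Amirzade and M.-R. Sadeghi, ``Lower bounds on the lifting degree of single-edge and multiple-edge QC-LDPC codes by difference matrices,'' arXiv:1709.00825.
\bibitem{SM} R. Smarandache and D. G. M. Mitchell, ``A unifying framework to construct QC-LDPC Tanner graphs of desired girth,'' arXiv:2108.01637.
\bibitem{Keevash} P. Keevash, ``The existence of designs,'' arXiv:1401.3665.
\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo, and D. Osthus, ``The existence of designs via iterative absorption: Hypergraph $F$-designs for arbitrary $F$,'' \emph{Mem. Amer. Math. Soc.}, vol. 284, no. 1406, 2023; arXiv:1611.06827.
\bibitem{Vizing} V. G. Vizing, ``On an estimate of the chromatic class of a $p$-graph,'' \emph{Diskret. Analiz}, vol. 3, pp. 25--30, 1964.
\bibitem{BR} R. H. Bruck and H. J. Ryser, ``The nonexistence of certain finite projective planes,'' \emph{Canad. J. Math.}, vol. 1, pp. 88--93, 1949.
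\bibitem{AHM} L. D. Andersen, A. J. W. Hilton, and E. Mendelsohn, ``Embedding partial Steiner triple systems,'' \emph{Proc. London Math. Soc. (3)}, vol. 41, pp. 557--576, 1980.
\bibitem{Sch} J. Sch\"onheim, ``On maximal systems of $k$-tuples,'' \emph{Studia Sci. Math. Hungar.}, vol. 1, pp. 363--368, 1966.
\bibitem{CR} C. J. Colbourn and A. Rosa, \emph{Triple Systems}. Oxford, U.K.: Oxford Univ. Press, 1999.
\bibitem{CY} Y. Caro and R. Yuster, ``Packing graphs: The packing problem solved,'' \emph{Electron. J. Combin.}, vol. 4, R1, 1997.
\bibitem{CCLW} Y. M. Chee, C. J. Colbourn, A. C. H. Ling, and R. M. Wilson, ``Covering and packing for pairs,'' \emph{J. Combin. Theory Ser. A}, vol. 120, pp. 1440--1449, 2013.
\end{thebibliography}

\end{document}
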